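\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Oc{{\mathcal O}}
\def\Cc{{\mathcal C}}
\def\Nc{{\mathcal N}}
\def\Rc{{\mathcal R}}
\def\mf{{\mathfrak m}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title[Fano hypersurfaces of almost maximal index]{Fano hypersurfaces of almost maximal index with no birational automorphisms}
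\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

A Fano variety whose index is close to its dimension looks much like projective space, and one might expect it to have many birational automorphisms. We show that in every positive characteristic the index of an $n$-dimensional Fano variety can be $n-(\log n)^{o(1)}$ while its birational automorphism group is trivial. Over $\CC$, we show that a very general hypersurface of degree at least seven has no nontrivial birational automorphism of finite order, however large its dimension is.

The \textit{index} of a Fano variety $X$ measures the divisibility of $-K_X$ among Weil divisor classes. A factorial hypersurface of degree $d$ in $\PP^{n+1}$, with $n\ge3$, has index $n+2-d$. Beginning with Iskovskikh and Manin \cite{IM}, the Noether--Fano method has been used to prove $\Bir(X)=\Aut(X)$ for all smooth complex hypersurfaces of index one (see \cite{Kollar19}), and Pukhlikov \cite{Pukhlikov} extended this to general hypersurfaces of index two and large dimension. Chen and Stapleton \cite{CS} found the first Fano varieties of unbounded index with $\Bir(X)=\{1\}$. Their examples are inseparable covers in characteristic $p$. They have terminal singularities, and their index is less than $n/p$. We reach almost the whole range of indices, with the same class of singularities:

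\begin{thmA}
For every prime $p$ there is a constant $C$ with the following property. Let $k$ be an algebraically closed field of characteristic $p$, let $n\ge 3$, and let
\[
\exp\big(C\sqrt{\log\log n}\,\big)\le d\le n+1.
\]
Then there is a hypersurface $X\subset\PP^{n+1}_k$ of degree $d$, with factorial terminal singularities, such that $\Bir(X)=\{1\}$.
\end{thmA}

\noindent Thus every index from $1$ to $n+2-\exp(C\sqrt{\log\log n})$ occurs. The term subtracted grows more slowly than any positive power of $\log n$.

Koll\'ar \cite{Kollar95} discovered that inseparability can produce differential forms on Fano varieties, and the idea of letting $\Bir(X)$ act on these forms is due to \cite{CS}. Both papers use forms of degree $n-1$. We use forms of degree $d-3$, on hypersurfaces
\[
X=\Big(A_0(y)+\sum_i A_i(y)\,h_i(z)^q=0\Big),\qquad y=(y_1,\dots,y_{d-1}),
\]
where $q$ is a power of $p$. Like the hypersurfaces behind Schreieder's logarithmic bound for stable irrationality \cite{Schreieder}, these have high multiplicity along a linear space. Instead of resolving their singularities, we control the forms with the Cartier operator.

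\begin{thmB}
The hypersurfaces in Theorem A can be chosen of this shape, and so that the $(d-3)$-forms regular along all divisorial valuations span one line over $k(X)$. The regular elements of the tensor powers of this line form the graded ring
\[
k[y,x]\big/\big(A_0+\textstyle\sum A_ix_i^q\big),\qquad \deg x_i=\deg h_i .
\]
\end{thmB}

\noindent With linear $h_i$ this already allows $n$ to be exponential in $d$. To go further we choose $h$ so that its fibers are complete intersections of the same shape, and iterate about $\log d$ times.

Chen and Stapleton asked what characteristic $p$ can say about $\Bir(X)$ for complex Fano varieties. With Ji \cite{CJS}, they proved by specialization that $\Bir(X)$ is torsion-free for a very general hypersurface of degree $d\ge 5\lceil (n+3)/6\rceil$, and for $d\ge3\lceil (n+3)/4\rceil$ when $n$ is even. For stable irrationality, degree bounds that do not depend on $n$ were recently obtained by Hotchkiss \cite{Hotchkiss} and by B\"ohning, Graf von Bothmer, Pirutka and Zhang \cite{BBPZ}. We prove such a bound for birational automorphisms.

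\begin{thmC}
Let $X\subset\PP^{n+1}_\CC$ be a very general hypersurface of degree $d$, with $n\ge3$. If $d\ge 7$, then $\Bir(X)$ is torsion-free. If $d\ge5$ and $n\ge 9$, then the order of every torsion element is a power of $2$.
\end{thmC}

\noindent We follow \cite{MM64,CJS} in specializing birational maps, and \cite{CJS} in comparing two primes. The new ingredient is a degeneration to a family of quasilinear hypersurfaces over a variety of general type.

Smooth cubics have birational involutions, so the best statement one could hope for is a positive answer to the following question.

\begin{question*}
Is $\Bir(X)$ trivial for a very general hypersurface of any degree $d\ge4$ and any dimension $n\ge3$?
\end{question*}

\noindent We do not settle this. In Theorem A the examples are singular and $d$ must grow with $n$, and Theorem C says nothing about elements of infinite order.

\medskip
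\noindent\textbf{Outline and conventions:} In \S1 we give a criterion for a differential form to be regular along a valuation. In \S2 we construct the hypersurfaces and study their singularities. Theorems B and A are proved in \S3. Theorem C is proved in \S4, which is independent of the rest.

In \S\S1--3 the field $k$ is algebraically closed of characteristic $p>0$. \textit{Terminal} means that every exceptional divisorial valuation has positive discrepancy. For a tuple $z=(z_1,\dots,z_N)$ and a valuation $v$ we write $v(z)=\min v(z_i)$ and $dz=dz_1\wedge\dots\wedge dz_N$.

\section{Differential forms along divisorial valuations}

This section introduces a local condition on a tuple of polynomials, shows that it forces certain forms to be regular, and shows that it fails only in very high codimension.

Let $L/k$ be a function field and $v$ a divisorial valuation of $L$, with ring $\Oc$, uniformizer $\pi$ and residue field $\kappa$. So $\Oc$ is the local ring of a smooth variety along a smooth divisor. For $\eta\in\Omega^j_L$ put
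\[
\ord_v(\eta)=\sup\{i:\eta\in\pi^i\Omega^j_\Oc\},\qquad
\nu(\eta)=\sup\{i:\eta\in\pi^i\Omega^j_\Oc(\log\pi)\}.
\]
We call $\eta$ \textit{regular} at $v$ if $\ord_v(\eta)\ge0$. We have $\nu(\eta\wedge\eta')\ge\nu(\eta)+\nu(\eta')$ and $\nu(df/f)\ge0$, and $\nu=\ord_v+1$ on forms of top degree. Also, $\nu(\eta)\ge1$ exactly when $\eta$ is regular and maps to zero in $\Omega^j_\kappa$.

The Cartier operator $\Cc$ acts on closed forms on smooth varieties (see \cite[\S7]{Katz}). It kills exact forms, satisfies $\Cc(f^p\eta)=f\,\Cc(\eta)$ and $\Cc(df/f)=df/f$, and commutes with wedge products, pullbacks, and residues of logarithmic forms. For closed $\eta$ we have
\begin{equation}\label{eq:cartier}
\nu(\Cc\eta)\ge \nu(\eta)/p.
\end{equation}
Indeed, write $\nu(\eta)=pi+\rho$ with $1\le\rho\le p$. The form $\pi^{-pi}\eta$ is regular and vanishes in $\Omega^j_\kappa$. Hence so does its image $\pi^{-i}\Cc\eta$, and $\nu(\Cc\eta)\ge i+1$.

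\begin{definition}
Let $f=(f_1,\dots,f_c)$ be polynomials in $T=(T_1,\dots,T_m)$ over a field of characteristic $p$, and let $\mf$ be the ideal of a rational point. Subtract constants so that all $f_l\in\mf$. We say $f$ is \textit{mild} at the point if
\[
(f_1\cdots f_c)^{p-1}\,df_1\wedge\dots\wedge df_c\not\equiv0 \pmod{\mf^{[p]}}.
\]
Here $d$ is taken with respect to $T$, and $\mf^{[p]}$ is generated by the $p$th powers of elements of $\mf$.
\end{definition}

This is a variant of Fedder's criterion \cite{Fedder}, and the next proof adapts the argument that $F$-pure singularities are log canonical \cite{HW}. Write $\Delta_I$ for the $c\times c$ minors of $\partial f/\partial T$. Suppose that the coefficients of $f$ lie in $L^p$, and that $Y\in L^m$ is a zero of $f$ with some $\Delta_I(Y)\ne0$. Evaluating the residue of $dT/(f_1\cdots f_c)$ at $Y$ gives a form
\[
\omega_f=\pm\frac{\bigwedge_{i\notin I}dY_i}{\Delta_I(Y)}\in\Omega_L^{m-c}.
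\]
It does not depend on $I$, because $\sum_i(\partial f_l/\partial T_i)(Y)\,dY_i=0$ for all $l$.

\begin{proposition}\label{prop:regular}
Let $f$ have coefficients in the subring $\Oc^p$ of $p$th powers, and let $Y_1,\dots,Y_m\in\Oc$. Assume that, modulo $\pi$, the tuple $f$ is mild at $Y$.
\begin{enumerate}
\item $\nu(dY)\ge c\cdot v(f(Y))$.
\item If $f(Y)=0$ and some $\Delta_I(Y)\neq0$, then $\omega_f$ is regular at $v$. If in addition $v(\Delta_I(Y))>0$ for all $I$, then $\nu(\omega_f)\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbf 1=(1,\dots,1)$. For $H=\sum h_\alpha^pT^\alpha\in\Oc^p[T]$ put $\Tr(H)=\sum h_{p\beta+(p-1)\mathbf 1}T^\beta$. We claim that $H(Y)\,dY$ and, in the setting of (2), $H(Y)\,\omega_f$ are closed, with
\begin{align}
\Cc\big(H(Y)\,dY\big)&=\Tr(H)(Y)\,dY,\label{eq:C1}\\
\Cc\big(H(Y)\,\omega_f\big)&=\Tr\big(H(f_1\cdots f_c)^{p-1}\big)(Y)\,\omega_f.\label{eq:C2}
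\end{align}
To check this, treat $T$ and the $p$th roots of the coefficients of $H$ and $f$ as coordinates on an affine space. There $T^\alpha dT$ is exact unless $\alpha\equiv-\mathbf 1$ modulo $p$, so $\Cc(H\,dT)=\Tr(H)\,dT$. Consequently
\[
\Cc\Big(\frac{H\,dT}{f_1\cdots f_c}\Big)=\Tr\big(H(f_1\cdots f_c)^{p-1}\big)\frac{dT}{f_1\cdots f_c}.
\]
Where some $\Delta_I\neq0$, these forms have logarithmic poles along a normal crossing divisor. Taking residues and pulling back to $L$ proves the claim.

In both parts we may assume that $v(f(Y))>0$ and that the form in question is nonzero. By mildness there is a minor $\Delta$ such that $P=\Delta\,(f_1\cdots f_c)^{p-1}$ is nonzero modulo $\pi$ and the $T_i^p-Y_i^p$. Write $P=\sum T^\alpha P_\alpha(T_1^p,\dots,T_m^p)$, with $0\le\alpha_i<p$. Then some $P_\alpha(Y_1^p,\dots,Y_m^p)$ is a unit. If $M=T^{(p-1)\mathbf 1-\alpha}$, this unit is the $p$th power of $\Tr(MP)(Y)$.

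Now \eqref{eq:cartier} and \eqref{eq:C1}, with $H=MP$, give
\[
p\,\nu(dY)\ge\nu(dY)+(p-1)c\cdot v(f(Y)),
\]
which is (1). Likewise \eqref{eq:C2}, with $H=M\Delta$, gives $(p-1)\nu(\omega_f)\ge v(\Delta(Y))$. So $\nu(\omega_f)\ge1$ unless $\Delta(Y)$ is a unit, and in that case $\omega_f$ is regular by its definition.
\end{proof}

\begin{lemma}\label{lem:codim}
Let $2\le\epsilon\le e$, $u\ge\epsilon$ and $m\ge cp\epsilon+2u+1$ be integers. Among $c$-tuples of polynomials of degree at most $e$ in $k[T_1,\dots,T_m]$, those which are not mild at a given point have codimension at least $\binom{u}{\epsilon-1}$.
\end{lemma}

\begin{proof}
We may take the point to be the origin and the polynomials to vanish there. All forms are taken modulo $\mf^{[p]}$. Call $(f_1,\dots,f_l)$ \textit{good} if $(f_1\cdots f_l)^{p-1}df_1\wedge\dots\wedge df_l$ has a nonzero term $T^\alpha dT_I$ involving at most $lp\epsilon$ variables. This is an open condition, the empty tuple is good, and good $c$-tuples are mild. Fix a good $(l-1)$-tuple, with associated form $\eta$. It suffices to bound the codimension of the closed cone
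\[
B(\eta)=\{f:\ \eta\wedge f^{p-1}df\text{ has no term involving at most $lp\epsilon$ variables}\}.
\]

Choose a term of $\eta$ involving at most $(l-1)p\epsilon$ variables. Let $\eta'\ne0$ be obtained from $\eta$ by setting all other variables to zero. Among these other variables pick one, say $T_1$, and two further disjoint sets $T',T''$ of size $u$. Consider the vector space
\[
\Lambda=\{T_1G(T')+G(T''):\ G\text{ a combination of squarefree monomials of degree }\epsilon-1\},
\]
of dimension $\binom u{\epsilon-1}$. For $0\ne f\in\Lambda$, the coefficient of $dT_1$ in $f^{p-1}df$ equals $G(T')G(T'')^{p-1}$ at $T_1=0$. This is nonzero modulo $\mf^{[p]}$ and has degree $p(\epsilon-1)$. Since $\eta'$ and $f$ involve disjoint variables, $B(\eta')\cap\Lambda=0$.

As $\PP(\Lambda)$ is projective, the condition $B(\,\cdot\,)\cap\Lambda=0$ is open. Since $\eta'$ is a limit of forms obtained from $\eta$ by rescaling variables, $B(\eta)$ meets a rescaled copy of $\Lambda$ only in $0$. So its codimension is at least $\dim\Lambda$.
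\end{proof}

\section{The hypersurfaces and their singularities}

Here we describe one step of the iteration, which builds a system of forms out of a system of lower degree. Fix a power $q$ of $p$ such that $2^{\delta/(8p)}\ge4\delta$ for all $\delta\ge q$. In particular $q\ge24p$, and
\begin{equation}\label{eq:b}
b(c,\delta):=(2c)^{\delta/(8p)}\ge 4c\delta\qquad\text{for all }c\ge1,\ \delta\ge q.
\end{equation}
Let $c,c',\delta,\delta'$ be positive integers with
\begin{equation}\label{eq:range}
2q\delta'\le\delta,\qquad c'\le b(c,\delta).
\end{equation}
Put $J=c\delta-1$ and $e=\delta-q\delta'$. Take variables $y=(y_1,\dots,y_J)$ of degree $1$ and $x=(x_1,\dots,x_{c'})$ of degree $\delta'$. Let $A_0$ be a $c$-tuple of forms of degree $\delta$ in $y$, let $A_1,\dots,A_{c'}$ be $c$-tuples of forms of degree $e$ in $y$, and set
\[
F(y,x)=A_0(y)+\sum_{i=1}^{c'}A_i(y)\,x_i^q.
\]

\begin{proposition}\label{prop:general}
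For general $A_i$ the following hold over $k$, and hence over every algebraically closed extension of $k$.
\begin{enumerate}
\item[(G1)] For every $(\xi_0,\dots,\xi_{c'})\ne0$, the tuple $\sum\xi_iA_i$ is mild at every point of every chart $y_l=1$.
\item[(G2)] The scheme $(A_0=0)\subset\PP^{J-1}$ is smooth of codimension $c$, and the $J$ tuples $\partial A_0/\partial y_l$ are linearly independent. The locus in $\AA^{J+c'}$ where $\partial F/\partial y$ has rank less than $c$ has codimension at least $J-c$.
\item[(G3)] In $R=k[y]/(y_1^q,\dots,y_J^q)$ the entries of $A_0$ are linearly independent, and only the scalars in $\GL_J$ preserve their span.
\end{enumerate}
\end{proposition}

\begin{proof}
For (G1), apply Lemma \ref{lem:codim} with $m=c\delta-2$, $\epsilon=\lfloor\delta/(4p)\rfloor$ and $u=\lceil c\delta/4\rceil$. Its hypotheses hold because $\delta\ge24p$ and $e\ge\delta/2$. For fixed $\xi$, the tuple $\sum\xi_iA_i$ ranges linearly over all tuples on the chart of degree at most $\delta$ (if $\xi_0\neq0$) or at most $e$ (if $\xi_0=0$). So failure at a given point has codimension at least
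\[
\binom{u}{\epsilon-1}\ge(2c)^{\delta/(4p)-2}\ge2\,b(c,\delta)>c'+J-1 .
\]
The right side is the number of parameters in the choice of $[\xi]$ and the point.

The first assertion of (G2) is Bertini's theorem. The second holds because each operator $\sum\alpha_l\,\partial/\partial y_l$ with $[\alpha]\in\PP^{J-1}$ has rank greater than $J-1$ on forms of degree $\delta$. For the third, fix $(y,x)$ with $y_l\ne0$. As $A_0$ varies, the other $J-1$ columns of $\partial F/\partial y$ at this point form an arbitrary matrix, which drops rank in codimension $J-c$. The locus $y=0$ has codimension $J$.

For (G3), let $B\in\GL_J$ be non-scalar. Pick a linear form $\ell$ with $B\ell\notin k\ell$, and a space $W$ of linear forms such that $BW$ is a complement to $\langle\ell,B\ell\rangle$. If $f\in\mathrm{Sym}^{\delta-1}W$ is nonzero in $R$, then for any scalar $\lambda$,
\[
(B-\lambda)(\ell f)=B\ell\cdot Bf\ne0\quad\text{in }R/(\ell).
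\]
So every eigenspace of $B$ in $R_\delta$ has codimension at least $\rho$, the number of monomials of degree $\delta-1$ in $J-2$ variables with exponents less than $q$. Giving any four variables exponent $3$, and $\delta-13$ others exponent $1$, shows $\rho\ge\binom{J-2}4>J^2+c$. If (G3) fails, some nontrivial combination of the entries of $A_0$ lies in an eigenspace of some non-scalar $B$. This happens in codimension at least $\rho-(c-1)-J^2>0$.
\end{proof}

From now on the $A_i$ are general. We will repeatedly use the following normal form. Let $v$ be a divisorial valuation of a function field $L$, and let $(y,x)\in L^{J+c'}$ with $y\ne0$. Renumber so that $a:=v(y)=v(y_1)$, and put $Y=(y_2,\dots,y_J)/y_1$ and $\mu=\min(a\delta',v(x))$. Then
\begin{equation}\label{eq:normal}
F(y,x)=y_1^e\,\pi^{q\mu}f(Y),\qquad
f(T)=\Big(\frac{y_1^{\delta'}}{\pi^\mu}\Big)^qA_0(1,T)+\sum_i\Big(\frac{x_i}{\pi^\mu}\Big)^qA_i(1,T).
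\end{equation}
The coefficients of $f$ lie in $\Oc^p$, and by (G1) its reduction is mild at every point.

\begin{definition}
A \textit{system of type $(c,\delta,N)$} is a $c$-tuple $h$ of forms of degree $\delta$ in $N$ variables over $k$. It is \textit{rigid} if the following hold, for every algebraically closed field $K\supset k$.
\begin{enumerate}
\item[(R1)] For every $w\in K^c$, the scheme $(h=w)\subset\AA^N_K$ is integral of codimension $c$.
\item[(R2)] For every $w\ne0$, its birational automorphism group is trivial.
\item[(R3)] $\nu(dz)\ge c\cdot v(h(z))$ for every divisorial valuation $v$ of a function field over $k$ and all $z_1,\dots,z_N\in\Oc$.
\end{enumerate}
\end{definition}

The identity $h(z)=z$ is a rigid system of type $(c,1,c)$. Now let $h$ be any rigid system of type $(c',\delta',N')$. By (R1) it is a regular sequence, so $k[z]$ is a free $k[x]$-module via $x=h(z)$. Define a system of type $(c,\delta,J+N')$ by
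\[
H(y,z)=F(y,h(z)).
\]
Since $e\equiv\delta$ modulo $p$, Euler's formula reads
\begin{equation}\label{eq:euler}
\textstyle\sum_l y_l\,\partial H/\partial y_l=\delta H .
\end{equation}

\begin{proposition}\label{prop:sing}\
\begin{enumerate}
\item The schemes $(H=0)\subset\PP^{J+N'-1}$ and $(H=wt^\delta)\subset\PP^{J+N'}$ are normal integral complete intersections. On each, $\partial H/\partial y$ has rank $c$ outside a subset of codimension at least $4$. In particular $H$ satisfies \textup{(R1)}.
\item If $c'\ge qc$, then $H$ satisfies \textup{(R3)}.
\item Suppose $c=1$, and either $c'\ge q$ or $h$ is the identity. Then the projective hypersurface $X=(H=0)$ is factorial and terminal.
\end{enumerate}
\end{proposition}

\begin{proof}
By (G2) and the flatness of $h$, the rank of $\partial H/\partial y$ drops in codimension at least $J-c$ in the ambient space. So both schemes are complete intersections, smooth outside codimension $J-2c\ge4$. They are therefore normal and connected. The second is not contained in $t=0$, for dimension reasons. This proves (1).

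For (2), let $y,z$ have entries in $\Oc$ and put $x=h(z)$. We may assume $dy\wedge dz\ne0$. In the notation of \eqref{eq:normal} we have $dy=y_1^J\,(dy_1/y_1)\wedge dY$. Proposition \ref{prop:regular}(1), and (R3) for $h$, give
\[
\nu(dy)\ge aJ+c\big(v(H(y,z))-ae-q\mu\big),\qquad \nu(dz)\ge c'v(x)\ge cq\mu .
\]
Add these and use $J-ce=cq\delta'-1\ge0$.

In (3), $X$ is factorial because it is a local complete intersection that is regular in codimension $3$ \cite[XI, 3.14]{SGA2}. Terminality can be checked on the affine cone minus its vertex. Let $v$ be a divisorial valuation centered in its singular locus, and let $\sigma$ be the residue of $dy\wedge dz/H$, which generates the canonical sheaf. We must show $\nu(\sigma)\ge2$. We have $f(Y)=0$ in \eqref{eq:normal}, and $\omega_f$ is defined by (1) and \eqref{eq:euler}. Substituting gives
\[
\sigma=\pm\,y_1^{J-e}\,\pi^{-q\mu}\,\frac{dy_1}{y_1}\wedge\omega_f\wedge dz .
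\]

Suppose $a\ge1$. If $c'\ge q$, then $\nu(dz)\ge q\mu$ by (R3). If $h$ is the identity, then $\mu=0$ because the center is not the vertex. In both cases Proposition \ref{prop:regular}(2) gives $\nu(\sigma)\ge J-e=q\delta'-1\ge2$.

Suppose $a=0$, so that $\mu=0$. The center is singular, so $\nu(\omega_f)\ge1$ by Proposition \ref{prop:regular}(2). For the same reason, the residue of $(y_1,z)$ lies in the closed subset of $\AA^{1+N'}$ over which the hypersurface
\[
y_1^{q\delta'}A_0(T)+T_1^{q\delta'}\sum h_i(z)^qA_i(T)=0,\qquad [T_1:\dots:T_J]\in\PP^{J-1},
\]
is singular. By (G2) this subset misses $(1,0)$. So the residues of $y_1,z$ are algebraically dependent over the perfect field $k$, and $dy_1\wedge dz$ vanishes in $\Omega_\kappa^{1+N'}$. Thus $\nu(dy_1\wedge dz)\ge1$, and again $\nu(\sigma)\ge2$.
\end{proof}

\section{Computing the ring of forms}

Keep the notation of \S2, and let $K\supset k$ be algebraically closed. We study two kinds of projective varieties over $K$ at once:
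\begin{enumerate}
\item[(I)] $V=(H=0)$, where $c=1$;
\item[(II)] $V=(H=wt^\delta)$, where $0\ne w\in K^c$ and $\delta$ is a power of $p$.
\end{enumerate}
In case (I), read $w=0$ and omit $t$ in all formulas. Put
\[
S=K[y,x,t]/(F-wt^\delta),\qquad \widehat S=K[y,z,t]/(H-wt^\delta).
\]
Then $\widehat S$ is a domain and is free over $S$. Let $L_1\subset L=K(V)$ be the fields of degree zero fractions of $S$ and $\widehat S$. The field $L$ is also the function field of the affine $L_1$-variety
\[
\Gamma=\big(h(Z)=x/y_1^{\delta'}\big)\subset\AA^{N'}_{L_1},\qquad Z=z/y_1,
\]
which is a fiber of $h$ over a nonzero point.

Let $U\subset V$ be the smooth open set where $\partial H/\partial y$ has rank $c$. On $U$ we have $y\neq0$, so there is a projection $\psi\colon U\to\PP^{J-1}$. The variables $z$ and $t$ enter the equations only through $p$th powers, so the differentials of the equations lie in $\psi^*\Omega_{\PP^{J-1}}$. This gives an exact sequence of vector bundles
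\begin{equation}\label{eq:seq}
0\to\Nc\to\Omega_U\to\textstyle\bigoplus\Oc_U(-1)\to0,\qquad
\Nc=\psi^*\Omega_{\PP^{J-1}}\big/\Oc_U(-\delta)^{\oplus c}.
\end{equation}
The rank of $\Nc$ is $j=J-1-c$, and $\det\Nc\cong\Oc_U(c\delta-J)=\Oc_U(1)$. The isomorphism is given by a nowhere vanishing residue form $\omega\in H^0(U,\Omega^j_U(-1))$. Explicitly, $\omega_1:=y_1\omega$ is the form $\omega_f$ of \S1 attached to the equations of $V$ in the chart $y_1=1$, viewed as polynomials in $y_2,\dots,y_J$. The same holds up to sign in the other charts. Note that $\omega_1$ comes from $\Omega^j_{L_1}$. Define
\[
\Rc_i=\{\phi\,\omega_1^{\otimes i}:\ \phi\in L,\ v(\phi)+i\ord_v(\omega_1)\ge0\text{ for all divisorial valuations $v$ of $L/K$}\}.
\]

\begin{proposition}\label{prop:forms}\
\begin{enumerate}
\item Every $j$-form that is regular at all divisorial valuations lies in $L\omega_1$.
\item The map $s\mapsto s\,\omega^{\otimes\deg s}$ is an isomorphism $S\cong\bigoplus_{i\ge0}\Rc_i$.
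\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $\lambda$ be a linear map and let $V_\lambda\subset\PP^{J-1}$ be the linear section of $V$ given by $(z,t)=\lambda(y)$. By (G2) it is smooth of dimension $j$ for $\lambda=0$, hence for general $\lambda$. Its Jacobian matrix is the restriction of $\partial H/\partial y$, so $V_\lambda\subset U$ and $\Nc|_{V_\lambda}\cong\Omega_{V_\lambda}$. By \eqref{eq:seq}, the restriction of $\Omega^j_U/\det\Nc$ to $V_\lambda$ is filtered by sums of the bundles $\Omega^{j-i}_{V_\lambda}(-i)$ with $1\le i\le j$. These have no sections, since in any characteristic a smooth complete intersection of dimension $j$ has no forms of degree strictly between $0$ and $j$ \cite[XI, 1.5]{SGA7}. Finally, the general $V_\lambda$ cover a dense subset of $V$, because their incidence variety is an affine space bundle over $V\setminus(y=0)$. So every $j$-form on $U$ lies in $\det\Nc$.

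For (2), we first show that $S$ maps into $\bigoplus\Rc_i$. Given $v$, renumber and scale the coordinates so that $y_1=1$ and $v(y)=0$. In \eqref{eq:normal} we then have $\mu\le0$ and $f(Y)=\pi^{-q\mu}wt^\delta$. The entries of this tuple lie in $\Oc\cap L^p=\Oc^p$. So Proposition \ref{prop:regular}(2) applies to $f-\pi^{-q\mu}wt^\delta$, and gives
\[
\ord_v(y_1\omega)\ge-cq\mu\ge-\mu.
\]
On the other hand $v(y)$, $v(x)$ and $v(t)$ are all at least $\mu$; for $t$ this follows from $\delta v(t)\ge q\mu$. Hence $y_l\omega$, $t\omega$ and $x_i\omega^{\otimes\delta'}$ are regular at $v$.

Conversely, an element of $\Rc_i$ is a section of $\Oc_U(i)$. By Proposition \ref{prop:sing}(1) it equals $s\,\omega^{\otimes i}$ for some $s\in\widehat S_i$. If $N'=c'$, then (R1) forces $h$ to be linear, and $\widehat S=S$. Otherwise filter the coordinate ring of $\Gamma$ by degree. The associated graded ring is $L_1[Z]/(h)$, which is geometrically integral by (R1). So $v=-\deg$ defines a divisorial valuation of $L$, trivial on $L_1$, with residue field $\kappa$ separable over $L_1$. The map $\Omega^j_{L_1}\to\Omega^j_\kappa$ is then injective, so $\ord_v(\omega_1)=0$. Therefore the regular function $s/y_1^i$ on $\Gamma$ has degree at most $0$, that is, it lies in $L_1$. By faithful flatness $s\in\widehat S\cap\mathrm{Frac}(S)=S$.
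\end{proof}

\begin{proposition}\label{prop:aut}
Every graded $K$-automorphism $\varphi$ of $S$ has the form $s\mapsto\lambda^{\deg s}s$.
\end{proposition}

\begin{proof}
The relations $G=F-wt^\delta$ have degree $\delta>\delta'$. So $\varphi$ lifts to a graded automorphism of $K[y,x,t]$ that preserves the span of the entries of $G$. By (G2), a derivation of degree $-1$ kills $G$ if and only if it kills every $y_l$. The span of the $y_l$ is the common kernel of these derivations in degree one. Hence $\varphi$ acts on it, through some $B\in\GL_J$.

Map $K[y,x,t]$ to $K[y]/(y_1^q,\dots,y_J^q)$ by setting $x=t=0$. This kills $\varphi(x_i)^q$ and $\varphi(t)^\delta$, which are $q$th powers of elements of positive degree. So it sends $G$ to $A_0$ and $\varphi(G)$ to $BA_0$. By (G3), $B$ is scalar. After rescaling we may assume $B=1$, and then (G3) gives $\varphi(G)=G$. That is,
\[
\sum_iA_i(y)\big(\varphi(x_i)-x_i\big)^q=w\big(\varphi(t)-t\big)^\delta .
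\]
Take any point with $y_1=1$, and let $\xi_i$ be the value of $(\varphi(x_i)-x_i)^q$ there. Fix $x$, $t$ and $y_1$ at their values. Modulo $\mf^{[p]}$ all $p$th powers are constant, so the identity says that $\sum\xi_iA_i$ is constant modulo $\mf^{[p]}$. This tuple is not mild, so $\xi=0$ by (G1). Hence $\varphi(x)=x$, and in case (II) it follows that $\varphi(t)=t$.
\end{proof}

\begin{corollary}\label{cor:bir}
In both cases $\Bir(V)=\{1\}$. In particular, if $\delta$ is a power of $p$ and $c'\ge qc$, then $H$ is rigid.
\end{corollary}

\begin{proof}
A $K$-automorphism $g$ of $L$ permutes the divisorial valuations. By Proposition \ref{prop:forms} it preserves the line $L\omega_1$ and acts on the graded ring $S$. By Proposition \ref{prop:aut} it fixes all ratios of elements of equal degree, so it fixes $L_1$. It is therefore a birational automorphism of $\Gamma$ over $L_1$. It is trivial by (R1) and (R2) for $h$, applied over an algebraic closure of $L_1$. Case (II) gives (R2) for $H$, and Proposition \ref{prop:sing} gives (R1) and (R3).
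\end{proof}

It remains to count variables. For $i\ge1$ put $\delta_i=(pq)^i$ and $E_i=\prod_{l=1}^i\delta_l/(8p)$.

\begin{lemma}\label{lem:count}
Let $i,c\ge1$.
\begin{enumerate}
\item If $2c\delta_i\le N\le(2c)^{E_i}$, there is a rigid system of type $(c,\delta_i,N)$.
\item If $\delta\ge2q\delta_i$ and $2c\delta\le N\le b(c,\delta)^{E_i}$, there is a rigid system of type $(c',\delta_i,N')$ with $N'=N-c\delta+1$ and $qc\le c'\le b(c,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1$, part (1) is Corollary \ref{cor:bir} with $h$ the identity in $c'=N-c\delta_1+1$ variables. Indeed $qc\le c'\le N\le b(c,\delta_1)$.

Next we deduce (2) from (1), for the same $i$. Write $b=b(c,\delta)$ and set $c'=\lfloor\min(N'/(2\delta_i),b)\rfloor$. Since $N'\ge c\delta\ge2qc\delta_i$ and $b\ge qc$, we have $c'\ge qc$. Clearly $2c'\delta_i\le N'$. If $c'=\lfloor N'/(2\delta_i)\rfloor$, then \eqref{eq:b} gives
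\[
N'\le4c'\delta_i\le b(c',\delta_i)\le(2c')^{E_i}.
\]
Otherwise $2c'\ge b$, and $N'\le b^{E_i}\le(2c')^{E_i}$. So (1) applies.

Finally, $\delta_{i+1}\ge2q\delta_i$ and $b(c,\delta_{i+1})^{E_i}=(2c)^{E_{i+1}}$. So (2) for $i$, together with Corollary \ref{cor:bir}, gives (1) for $i+1$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Assume $d\ge2q\delta_1$, and let $i$ be the largest integer with $2q\delta_i\le d$. We construct $X$ whenever
\begin{equation}\label{eq:final}
d-1\le n\le2^{E_i}.
\end{equation}
Take $c=1$, $\delta=d$ and $N=n+2$. If $N<2d$, let $h$ be the identity in $N-d+1\le b(1,d)$ variables. Otherwise $2d\le N\le b(1,d)^{E_i}$, and we take $h$ from Lemma \ref{lem:count}(2). In both cases \eqref{eq:range} holds. The hypersurface $X=(H=0)\subset\PP^{n+1}$ has degree $d$. It is factorial and terminal by Proposition \ref{prop:sing}(3), and $\Bir(X)=\{1\}$ by Corollary \ref{cor:bir}. Here $j=d-3$, so Theorem B is Proposition \ref{prop:forms}.

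Since $pq\ge8p$, we have $E_i\ge(pq)^{i(i-1)/2}$. Also $i>\log_{pq}d-2$. So $\log\log 2^{E_i}$ is at least a positive constant times $(\log d)^2$ once $d$ is large. If $C$ is large enough in terms of $p$, the hypotheses of Theorem A therefore imply both $d\ge2q\delta_1$ and \eqref{eq:final}.
\end{proof}

\section{Complex hypersurfaces of bounded degree}

We prove a more general version of Theorem C. Fix a prime $p$ and integers $\delta\ge2$ and $d>p\delta$. Suppose that $n+1=m+N$, where
\begin{equation}\label{eq:mN}
m\ge3,\qquad p\le N\le p^{m-1},\qquad \delta N>n+2.
\end{equation}

\begin{theorem}\label{thm:torsion}
Let $X\subset\PP^{n+1}_\CC$ be a hypersurface of degree $d$ whose coefficients are algebraically independent over $\QQ$. Then $\Bir(X)$ has no element of prime order $\ell\ne p$.
\end{theorem}

Take variables $x=(x_0,\dots,x_{n+1})$ and $u=(u_1,\dots,u_N)$. Let $Q=(Q_1,\dots,Q_N)$ be forms of degree $\delta$ in $x$, let $G(x)$ have degree $d$, and let $\Phi(x,u)$ have bidegree $(d-p\delta,p)$. Choose all their coefficients algebraically independent over $\QQ$. Put $Z=(Q=0)\subset\PP^{n+1}$. Let $P\to Z$ be the bundle of lines in $\Oc\oplus\Oc(\delta)^{\oplus N}$, with fiber coordinates $[u_0:u]$, and let
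\[
Y=\big(\Phi(x,u)+u_0^p\,G(x)=0\big)\subset P .
\]
By Bertini's theorem $Y$ is smooth, of dimension $n$.

Two remarks will be used twice. First, the fields $\CC$, $\overline{\QQ}_p$ and $\overline{\CC(\!(t)\!)}$ are isomorphic, and an isomorphism can be chosen to match any two algebraically independent finite tuples of the same length. So we may work over any of them. The second remark is essentially \cite[Prop.~2.1]{CJS}.

\begin{lemma}\label{lem:inertia}
Let $g$ be an automorphism of prime order $\ell$ of a discrete valuation ring in which $\ell$ is invertible. If $g$ fixes a uniformizer and a primitive $\ell$th root of unity, then it acts nontrivially on the residue field.
\end{lemma}

\begin{proof}
There is a nonzero $f$ with $gf=\zeta f$, for an $\ell$th root of unity $\zeta\ne1$. Dividing by a power of the uniformizer, we may assume $f$ is a unit. The residue of $\zeta$ is not $1$.
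\end{proof}

\begin{proposition}\label{prop:Y}
The group $\Bir(Y)$ has no element of prime order $\ell\ne p$. In particular $Y$ is not ruled.
\end{proposition}

\begin{proof}
By \eqref{eq:mN}, $K_Z$ is ample and the general fiber of $Y\to Z$ is a smooth Fano hypersurface. So $Y\to Z$ is the maximal rationally connected fibration \cite[IV.5]{Kollar96}, and $\Bir(Y)$ acts on $Z$. The group $\Bir(Z)=\Aut(Z)$ consists of linear maps, because $\dim Z\ge3$. In characteristic zero, a general complete intersection of dimension at least $2$ and degree at least $3$, not of type $(2,2)$, has no nontrivial linear automorphisms \cite[Thm.~1.3]{CPZ}. Hence $\Bir(Y)$ acts trivially on $Z$.

We now choose a reduction modulo $p$. List the monomials in $x_1,\dots,x_{m-1}$ with exponents less than $p$ by increasing degree, and let $M_1,\dots,M_N$ be the first $N$ of them. Set $x_0=1$ and $x_{m+l}=M_l$. Then $x_{m+l}=x_{\alpha(l)}x_{\beta(l)}$ for suitable indices $\alpha(l),\beta(l)<m+l$. Choose the algebraically independent coefficients in $\ZZ_p$ so that, modulo $p$,
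\[
Q_l\equiv x_0^{\delta-2}\big(x_0x_{m+l}-x_{\alpha(l)}x_{\beta(l)}\big),\quad
\Phi\equiv x_0^{d-p\delta-1}\sum_l x_{m+l}u_l^p,\quad G\equiv x_0^{d-1}x_m .
\]
Suppose $g\in\Bir(Y)$ has order $\ell$. It is defined over a finite extension $E/\QQ_p$ containing the $\ell$th roots of unity. Let $\pi$ be a uniformizer of $E$ and $\kappa$ its residue field.

In the chart $x_0=1$, the integral model $(Q=0)$ of $Z$ has special fiber $\AA^m_\kappa$ and is smooth along it. Its local ring at the generic point of this fiber is a discrete valuation ring $A\subset E(Z)$, with uniformizer $\pi$ and residue field $K_0=\kappa(x_1,\dots,x_m)$. The equation of $Y$ defines a hypersurface $\mathcal W\subset\PP^N_A$ with special fiber
\[
W=\Big(x_mu_0^p+\sum_lM_lu_l^p=0\Big)\subset\PP^N_{K_0}.
\]
The equation is linear in $x_m$, so $W$ is integral. Setting $u_0=1$ and solving for $x_m$ identifies its function field with $L_0=\kappa(x_1,\dots,x_{m-1},u_1,\dots,u_N)$. The local ring $\Oc\subset E(Y)$ of $\mathcal W$ at the generic point of $W$ is a discrete valuation ring, with uniformizer $\pi$ and residue field $L_0$.

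Any point $[c_0:\dots:c_N]\in W(L_0)$ satisfies $\sum_lM_l(c_l-c_0u_l)^p=0$. The $M_l$ are linearly independent over $L_0^p$, so $W(L_0)$ consists only of the tautological point $[1:u]$. (This rigidity of quasilinear forms is familiar from \cite{Totaro,Scully}.) Now $g$ defines a point of $\mathcal W(E(Y))=\mathcal W(\Oc)$, which must reduce to the tautological point. Thus $g^*u_l\in\Oc$ and $g^*u_l\equiv u_l$ modulo $\pi$, and $g^*$ fixes $A$. So $g$ preserves $\Oc$ and is trivial on $L_0$, contrary to Lemma \ref{lem:inertia}.

The last assertion follows because a ruled variety has birational automorphisms of all orders.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Take $Q,\Phi,G$ over $\CC$ and consider
\[
\mathcal X=\big(\Phi(x,Q(x))+t^pG(x)=0\big)\subset\PP^{n+1}_{\CC[[t]]}.
\]
Because of the term $t^pG$, the coefficients of this equation are algebraically independent over $\QQ$. So it suffices to treat the geometric generic fiber of $\mathcal X$.

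Blow up the ideal $(t,Q_1,\dots,Q_N)$ in the ambient space. Its special fiber becomes the union of $\Bl_Z\PP^{n+1}$ and $P$, meeting along $Z\times\PP^{N-1}$. The strict transform of $\mathcal X$ meets $P$ in $Y$. It meets $\Bl_Z\PP^{n+1}\subset\PP^{n+1}\times\PP^{N-1}$ and $Z\times\PP^{N-1}$ in the divisors $X'$ and $D$ cut out by $\Phi(x,u)=0$. These are smooth by Bertini's theorem, so the strict transform is a semistable model with special fiber $X'\cup_DY$.

The variety $X'$ is an ample divisor in a smooth rational $(n+1)$-fold. Since $0<m<n$, the Lefschetz theorem shows that it has no nonzero $m$-forms. But $Y$ has $m$-forms pulled back from $Z$. So $X'$ and $Y$ are not birational.

Let $g$ be a birational automorphism of the geometric generic fiber, of prime order $\ell$. It is defined over $\CC(\!(\tau)\!)$, where $\tau^a=t$ for some $a$. After this base change the model has local equation $\xi\eta=\tau^a$ along $D$, and it is resolved by inserting a chain of $\PP^1$-bundles over $D$. We obtain a regular proper model whose special fiber consists of $Y$, $X'$ and ruled varieties.

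Let $v$ be the valuation defined by $Y$, for which $\tau$ is a uniformizer. The valuation $v\circ g^*$ has residue field isomorphic to $\CC(Y)$. By Abhyankar's lemma, an exceptional divisor over a regular scheme is ruled \cite[VI.1.2]{Kollar96}. Since $Y$ is neither ruled nor birational to $X'$, we conclude that $v\circ g^*=v$. By Lemma \ref{lem:inertia}, $g$ induces an element of order $\ell$ in $\Bir(Y)$. Proposition \ref{prop:Y} gives $\ell=p$.
\end{proof}

\begin{proof}[Proof of Theorem C]
With $N=n+1-m$, condition \eqref{eq:mN} holds in each of the following cases:
\[
\begin{array}{lll}
(p,\delta)=(3,2),&\quad m=\lfloor (n-1)/2\rfloor,&\quad n\ge7;\\
(p,\delta)=(2,3),&\quad m=\lfloor (n+1)/2\rfloor,&\quad n\ge7;\\
(p,\delta)=(2,2),&\quad m=\lfloor (n-1)/2\rfloor,&\quad n\ge9.
\end{array}
\]
For $d\ge7$ and $n\ge7$, the first two cases of Theorem \ref{thm:torsion} together exclude every prime order. For $d\ge7$ and $n\le6$ we have $d\ge n+1$. Then $\Bir(X)=\Aut(X)$ (see \cite{Kollar19} for $d=n+1$ and \cite{MM64} for $d\ge n+2$), and this group is trivial by \cite{MM63}. The third case gives the assertion for $d\ge5$.
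\end{proof}

\end{document}
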